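\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\pf}{\par\noindent{\it Proof.} }
\newcommand{\epf}{\hfill$\square$\par\medskip}

\title{Zeros of Stokes Multipliers and Integral Equations
related to $U_q(A^{(1)}_n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Suzuki showed that the fused Stokes multipliers of
$(-\partial)^{n+1}y=(x^m+E)y$ satisfy the $T$-system of $U_q(A^{(1)}_n)$,
and conjectured integral equations for them under a hypothesis on their zeros.
We prove, for arbitrary order and degree, that the zeros of each multiplier
are simple and lie on one explicit ray. They form the unique solution, with
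the WKB asymptotics, of a system of exact quantization conditions.
For $n\ge2$ the hypothesis turns out to be false in the real normalization.
We prove a corrected form of the integral equations, with explicit complex
masses, for $m>n+1$.
\end{abstract}

\section{Introduction}

Dorey and Tateo \cite{DT} discovered that the Stokes multipliers of an
anharmonic oscillator obey the fusion relations of a solvable model.
Suzuki \cite{S1,S2} extended this to
\begin{equation}
\partial^{n+1}y+(-1)^n(x^m+E)\,y=0,\qquad E=\lambda^{n+1},
\label{ode}
\end{equation}
whose fused multipliers $T^{(a)}_\ell$ satisfy the $T$-system of
$U_q(A^{(1)}_n)$. That system has many solutions, and one needs the position
of the zeros to select the right one. In \cite{S1} a certain strip is assumed
to be free of zeros. This leads to Conjecture 1 of that paper, according to
which the multipliers are computed by thermodynamic Bethe ansatz (TBA)
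equations. The masses in these equations are left open for $n\ge2$.

For $n=1$ the zeros are eigenvalues of $\mathcal{PT}$-symmetric oscillators.
Their reality was proved by Dorey, Dunning and Tateo \cite{DDT2} for
$\ell=1$, and by Shin \cite{Shin} for all $\ell$; see \cite{Trinh} on
simplicity. The case $m=2$ reduces to $n=1$ by Fourier transformation.
These proofs start from a self-adjoint problem on a half-line, which is not
available for general $n$. In higher order the Bethe ansatz equations are
established \cite{DDT1,MRV}, but the reality of their roots enters the
integral equations of \cite{DDT1} as an assumption. TBA equations for $m=2$,
and for $n=2$ with $m=3,4$, are obtained from WKB arguments and tested
numerically in \cite{IKKS,IKS}. We know of no theorem locating the zeros
when $n\ge2$ and $m\ge3$.

Here we locate them for all $n$ and $m$ (Theorem \ref{main}). The same
argument gives the reality of the Bethe roots for $m>n+1$
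(Theorem \ref{bethe}). We then characterize the multipliers by exact
quantization conditions (Theorem \ref{quant}), and decide when the hypothesis
of \cite{S1} holds and what the TBA equations are (Theorem \ref{tba}).

The proof has two parts. First, the $T$-system forces the zeros onto a ray
once they lie in a half-plane. This step adapts the comparison of moduli of
infinite products used in \cite{DDT2,Shin}. Second, the half-plane condition
is obtained by a continuity argument. Varying $m$ would not do, since
non-integer $m$ produces non-real zeros already for $n=1$ \cite{EG}. We vary
instead the mass scale of the modified affine Toda equation, whose relation
to (\ref{ode}) is known from \cite{GMN,LZ,AD,Gai}. The analytic facts we need
about this deformation, including its conformal limit (cf.\ \cite{DN}), are
proved below.

\section{Stokes multipliers and their zeros}

Let $N=n+1\ge2$ and $m\ge2$ be integers. We leave out the harmonic oscillator
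$N=m=2$, which is explicit \cite{S2}. Put
\[
h=N+m,\quad \mu=\frac1N+\frac1m<1,\quad q=e^{2\pi i/h},\quad
\gamma=\frac{\pi N}{h},\quad \omega=e^{i\gamma}.
\]
Note that $\mu\gamma=\pi/m$ and $\mu(\pi-\gamma)=\pi/N$.

We use the following known fact \cite{S1,MRV}. Eq.~(\ref{ode}) has a unique
solution $y(x,E)$ such that
\[
(-\partial)^jy=x^{(j-n/2)m/N}\exp\Bigl(-\frac Nh x^{h/N}\Bigr)(1+o(1)),
\qquad 0\le j\le n,
\]
as $x\to\infty$ in a sector around the positive axis, and $y$ is entire in $E$.
The functions $y_k=q^{nk/2}y(q^{-k}x,\omega^{2k}E)$, $k\in\Z$, also solve
(\ref{ode}). For a set $I$ of $N$ integers, taken in increasing order, let
$D_I(E)$ be the Wronskian of $(y_k)_{k\in I}$ divided by that of
$y_0,\dots,y_n$. One has
\begin{equation}
D_{\{k,\dots,k+n\}}=1,\qquad D_{I+1}(E)=D_I(\omega^2E),\qquad
y_{k+h}=(-1)^ny_k .
\label{basic}
\end{equation}
These relations, and the independence of $y_0,\dots,y_n$, are recovered in
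section \ref{secdef}.

For $0\le a\le N$ and $0\le\ell\le m$ define
\begin{gather*}
I(a,\ell)=\{0,\dots,a-1\}\cup\{a+\ell,\dots,n+\ell\},\\
T_{a,\ell}(s)=D_{I(a,\ell)}(e^{i\chi_{a,\ell}}s),\qquad
\chi_{a,\ell}=(\pi-\gamma)\Bigl(a-1+\frac N2\Bigr)-\ell\gamma .
\end{gather*}
The elementary Stokes multipliers are $(-1)^{a-1}D_{I(a,1)}$. The fused ones
of \cite{S1} are
\begin{equation}
T^{(a)}_\ell(\lambda)=D_{I(a,\ell)}(\omega^{2-a-\ell}\lambda^N)
=T_{a,\ell}\bigl((-1)^{a-1}e^{i\phi}\lambda^N\bigr),
\label{dict}
\end{equation}
where $\phi=\gamma(1+N/2)-\pi N/2$ does not depend on $a,\ell$. A rotation of
$\lambda$ changes $\phi$ at will.

As in \cite{S2}, the three-term Pl\"ucker identity gives
\[
D_{I(a,\ell)}D_{I(a,\ell)+1}=D_{I(a,\ell+1)}D_{I(a,\ell-1)+1}
+D_{I(a+1,\ell)}D_{I(a-1,\ell)+1}.
\]
We call $v=(a,\ell)$ a node if $0<a<N$ and $0<\ell<m$. By (\ref{basic}), at
each node
\begin{equation}
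\begin{gathered}
T_v(\omega s)\,T_v(\omega^{-1}s)=U_v(s)+V_v(-s),\\
U_v=T_{a,\ell+1}T_{a,\ell-1},\qquad V_v=T_{a+1,\ell}T_{a-1,\ell},
\end{gathered}
\label{tsys}
\end{equation}
and $T_{0,\ell}=T_{N,\ell}=T_{a,0}=T_{a,m}=1$. At $E=0$ we have
$\partial^jy_k(0)=q^{k(n/2-j)}\partial^jy(0)$, so Vandermonde's formula yields
\begin{equation}
T_{a,\ell}(0)=\prod_{j=1}^{a}\prod_{k=1}^{N-a}
\frac{\sin(\pi(\ell+j+k-1)/h)}{\sin(\pi(j+k-1)/h)}>0 .
\label{tzero}
\end{equation}
Finally set
\[
L=\int_0^1(1-t^m)^{1/N}dt=\frac{\Gamma(1+\frac1N)\Gamma(1+\frac1m)}{\Gamma(1+\mu)},
\qquad
M_{a,\ell}=\frac{2L}{\sin\pi\mu}\sin\frac{\pi a}N\sin\frac{\pi\ell}m .
\]

\begin{thm}\label{main}
For every node $v$, all zeros of $T_v$ are simple, real and negative:
\begin{equation}
T_v(s)=T_v(0)\prod_{j\ge1}\Bigl(1+\frac{s}{E_{v,j}}\Bigr),\qquad
0<E_{v,1}<E_{v,2}<\cdots .
\label{prod}
\end{equation}
Moreover, for any $\epsilon>0$,
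\begin{equation}
T_v(s)=\exp(M_vs^\mu)\,\bigl(1+O(|s|^{-\mu})\bigr),\qquad
s\to\infty,\quad|\arg s|\le\pi-\epsilon .
\label{tasy}
\end{equation}
\end{thm}

A zero of $T_{a,\ell}$ is a value at which the span of $y_0,\dots,y_{a-1}$
meets the span of $y_{a+\ell},\dots,y_{n+\ell}$ nontrivially. So the theorem
says that each of these eigenvalue problems has real and simple spectrum in
the variable $s$. The proof occupies the next three sections. The letters
$c,C$ denote positive constants.

\section{A deformation preserving the functional relations}\label{secdef}

Let $p=1+z^m$, $\zeta=e^{2\pi i/N}$, $\nu=e^{2\pi i/m}$ and
$\rho={\rm diag}(\frac n2,\frac n2-1,\dots,-\frac n2)$. Let $\Phi(z)$ be the
$N\times N$ matrix with $\Phi_{j,j+1}=1$, $\Phi_{N,1}=p$ and all other entries
zero. For a real traceless diagonal matrix $\eta(z)$ put
$\Phi^\dagger=e^{-\eta}\,\overline\Phi^{\,T}e^{\eta}$. The linear system
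\begin{equation}
\partial_z\Psi=-(e^\theta\Phi+\partial_z\eta)\Psi,\qquad
\partial_{\bar z}\Psi=-R^2e^{-\theta}\Phi^\dagger\Psi
\label{lin}
\end{equation}
is compatible for every $\theta\in\C$ if $\eta$ solves the Toda equation
\begin{equation}
\partial_z\partial_{\bar z}\eta=R^2[\Phi,\Phi^\dagger].
\label{toda}
\end{equation}
For $R=0$ we take $\eta=0$. Then (\ref{lin}) is eq.~(\ref{ode}) with
$x=e^{N\theta/h}z$ and $E=e^{\theta/\mu}$, and it has the solutions
\begin{equation}
\psi_k=N^{-1/2}e^{m\theta\rho/h}\bigl((-\partial_x)^jy_k\bigr)_{j=0}^n .
\label{psi0}
\end{equation}

Away from the zeros of $p$ we use the local coordinate $w=\int p^{1/N}dz$.
Let $d(z)$ be the distance to the zeros in the flat metric $|dw|$, and put
$\delta=\eta-\frac{\rho}{N}\log|p|^2$.

\begin{lem}\label{lemtoda}
For $R>0$, eq.~(\ref{toda}) has a unique smooth solution on $\C$. It satisfies
$\eta(\nu z)=\eta(z)$ and is continuous in $R$ in $C^1_{\rm loc}$. Furthermore:
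\begin{enumerate}
\item[(i)] for each $d_0>0$ there are $c,C$, independent of $R$, such that
$|\delta|+R^{-1}|\partial_w\delta|\le Ce^{-cRd}$ wherever $Rd\ge d_0$;
\item[(ii)] $\hat\eta=\eta+\frac{2m}{h}\rho\log R$, as a function of
$\hat z=R^{N/h}z$, is bounded in $C^1$ on compact sets, uniformly for $0<R\le1$.
\end{enumerate}
\end{lem}
See the appendix for the proof.

Let $\Pi=\Phi(0)$ be the cyclic shift. The substitution $\Psi=p^{-\rho/N}\Xi$
turns (\ref{lin}) into
\begin{equation}
\begin{gathered}
d\Xi=-\bigl(e^\theta\Pi\,dw+R^2e^{-\theta}\Pi^{-1}d\bar w+\mathcal B\bigr)\Xi,\\
\mathcal B=\partial_w\delta\,dw
+R^2e^{-\theta}\bigl(e^{-\delta}\Pi^{-1}e^{\delta}-\Pi^{-1}\bigr)d\bar w .
\end{gathered}
\label{frame}
\end{equation}
The vector $e^\delta\Xi$ obeys the same equation with $\mathcal B$ replaced by
\begin{equation}
-\partial_{\bar w}\delta\,d\bar w+e^\theta\bigl(e^\delta\Pi e^{-\delta}-\Pi\bigr)dw .
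\label{frame2}
\end{equation}
Put $e_k=N^{-1/2}\zeta^{k\rho}(1,\dots,1)^T$. Then $\Pi e_k=\zeta^{-k}e_k$, and
any $N$ consecutive $e_k$ are orthonormal. A traceless diagonal matrix has
zero diagonal entries in this basis.

On the universal cover of a punctured neighbourhood of $z=\infty$ we fix
$\log p=m\log z+o(1)$ and the primitive $W=\frac Nhz^{h/N}+o(1)$ of $p^{1/N}$,
which exists because $\mu<1$. A block $J$ is a set of $a\le N$ consecutive
integers, with mean $c_J$. Write
\[
e_J=\bigwedge_{k\in J}e_k,\qquad \sigma_J=\sum_{k\in J}\zeta^{-k},\qquad
F_J=e^\theta\sigma_JW+R^2e^{-\theta}\,\overline{\sigma_JW}.
\]
Consider the system induced on $\bigwedge^a\C^N$ along a half-line
$W=W_1+te^{i\alpha}$, where $\alpha=\lim\arg W$ is measured on the cover. Set
\[
\kappa=\alpha+\im\theta-2\pi c_J/N,\qquad \Lambda=|e^\theta|+R^2|e^{-\theta}| .
\]
Then $\xi=e^{F_J}\Xi$ satisfies
\begin{equation}
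\xi'=(A+B(t))\,\xi,
\label{xi}
\end{equation}
where $B$ comes from $-\mathcal B$, and $A$ is constant and normal with
$Ae_J=0$. The decay rate of the mode $e_k$ is
$\Lambda\cos(\alpha+\im\theta-2\pi k/N)$. Hence, for $|\kappa|\le\pi/N$,
\begin{equation}
\re A\ \ge\ g:=2\Lambda\sin\frac{\pi a}{N}\,\sin\Bigl(\frac\pi N-|\kappa|\Bigr)
\quad\mbox{on }e_J^\perp .
\label{gap}
\end{equation}
We call a solution $J$-normalized on the half-line if $\xi\to e_J$. Put
$b(t)=\langle Be_J,e_J\rangle$. The terms $\partial_w\delta$ in (\ref{frame})
and $\partial_{\bar w}\delta$ in (\ref{frame2}) do not contribute to $b$.

The next estimate, of Hartman--Wintner type \cite{HW}, is also proved in the
appendix.

\begin{lem}\label{lemhw}
Consider (\ref{xi}) for $t>t_0\ge-\infty$, with $g>0$, $b\in L^1$ and
$\|B\|_2^2\le g/9$. At most one solution tends to $e_J$ as $t\to+\infty$. Such
a solution has the form $\xi=f\,(e_J+r)$, with $f$ scalar, $r\perp e_J$, and
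\[
|r|\le3\|B\|_2/\sqrt{2g},\qquad |\log f|\le\|b\|_1+3\|B\|_2^2/g .
\]
\end{lem}

\begin{prop}\label{propsol}
The system (\ref{lin}) has solutions $\psi_k(z;\theta)$, $k\in\Z$, entire in
$\theta$, jointly continuous in $(\theta,R)\in\C\times[0,\infty)$, and equal to
(\ref{psi0}) at $R=0$, with the following property. For every block $J$, the
product $\bigwedge_{k\in J}\psi_k$ is $J$-normalized on all half-lines with
$|\kappa|<\pi/N$. If $|J|=N$ it equals $e_J$.
\end{prop}

\pf
{\it Construction for $R>0$.} By Lemma \ref{lemtoda}(i), $\mathcal B$ decays
exponentially in $|W|$. If $|\kappa|\le\pi/N$ then $\re A\ge0$, and iteration of
\[
\xi(t)=e_J-\int_t^\infty e^{A(t-t')}B(t')\xi(t')\,dt'
\]
gives a $J$-normalized solution with $\xi-e_J=O(e^{-ct})$. It is unique by
Gronwall's inequality. On a transversal segment of length $\epsilon t$, the
same inequality gives $\xi-e_J=O(e^{(C\epsilon-c)t})$. Thus $\xi\to e_J$ in a
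thin sector around the half-line. By uniqueness and connectedness, a single
solution $\psi_J$ is $J$-normalized on all half-lines with $|\kappa|\le\pi/N$.
The iteration on a half-line with $|\kappa|<\pi/N$ shows that $\psi_J$ is
holomorphic in $\theta$ and continuous in $(\theta,R)$. We have
$\psi_\emptyset=1$, and $\psi_J=e_J$ for $|J|=N$ since (\ref{lin}) is traceless.

{\it Exterior products.} Put $\psi_k=\psi_{\{k\}}$. We show
$\psi_J=\bigwedge_{k\in J}\psi_k$ by induction on $|J|$, following the
$\Psi$-system argument of \cite{DDMST,MRV}. Take a basis $u_j$ of $\C^N$, and
let $\iota_j$ be contraction with the dual basis. The map
$X\otimes Y\mapsto\sum_j\iota_jX\otimes(u_j\wedge Y)$ is $GL_N$-equivariant, and
\[
(f_0\wedge\dots\wedge f_{a-1})\otimes(f_1\wedge\dots\wedge f_a)\ \mapsto\
(f_1\wedge\dots\wedge f_{a-1})\otimes(f_0\wedge\dots\wedge f_a).
\]
Let $J'=J+1$. A half-line with $\kappa=\pi/N$ for $J$ has $\kappa=-\pi/N$ for
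$J'$, and $\kappa=0$ for $J\cap J'$ and $J\cup J'$. There the image of
$\psi_J\otimes\psi_{J'}$ has the asymptotics of
$\psi_{J\cap J'}\otimes\psi_{J\cup J'}$. The Gronwall uniqueness argument
applies to the tensor product, so the two are equal. By the induction
hypothesis the image is also
$\psi_{J\cap J'}\otimes\bigwedge_{k\in J\cup J'}\psi_k$. This proves the claim
for $J\cup J'$.

{\it The limit $R\to0$.} For large $|W|$, uniformly in $0\le R\le1$, we claim
\begin{equation}
|\partial_w\delta|\le C|W|^{-1},\qquad
R^2\,|e^{-\delta}\Pi^{-1}e^\delta-\Pi^{-1}|\le C|W|^{-2}.
\label{unif}
\end{equation}
This is clear for $R=0$. For $R|W|\ge1$ it follows from Lemma
\ref{lemtoda}(i), as $d\asymp|W|$. For $0<R|W|\le1$ the point $\hat z$ is
bounded, and
\[
\delta=\hat\eta-\frac\rho N\log|\hat p|^2,\qquad
\hat p=R^{1/\mu}p,\qquad |\hat p|\asymp|\hat z|^m\asymp(R|W|)^{mN/h}.
\]
By Lemma \ref{lemtoda}(ii), $|\partial_{\hat z}\delta|\le C/|\hat z|$, which is
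the first bound. The second quantity is at most
$CR^2(R|W|)^{-2m/h}=C(R|W|)^{2N/h}|W|^{-2}$. This proves (\ref{unif}).

Fix a half-line with $|\kappa|<\pi/N$. By (\ref{unif}) and Lemma \ref{lemhw},
the solution $\psi_J$ obeys $|\xi(t)-e_J|\le Ct^{-1/2}$ for large $t$,
uniformly in $0<R\le1$ and locally uniformly in $\theta$. Lemma
\ref{lemtoda}(ii) also shows that $\partial_z\eta\to0$ and
$R^2\Phi^\dagger\to0$ on compact sets as $R\to0$. So $\psi_J$ stays bounded on
compact sets, and each limit point is a $J$-normalized solution for $R=0$.
This solution is unique by Lemma \ref{lemhw}. For $J=\{k\}$ it is
(\ref{psi0}), as one sees by taking $\kappa=0$. Vitali's theorem makes the
convergence locally uniform in $\theta$.
\epf

We have $\zeta^\rho\Phi\zeta^{-\rho}=\zeta\Phi$. Under $z\to\nu z$, the
coordinate $W$ is multiplied by $\nu\zeta$ and $\log p$ increases by $2\pi i$.
Uniqueness therefore gives
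\begin{equation}
\psi_{k+1}(z;\theta+\tfrac{2\pi i}N)=\zeta^\rho\psi_k(z;\theta),\qquad
\psi_{k+1}(\nu z;\theta)=\psi_k(z;\theta+\tfrac{2\pi i}m).
\label{sym}
\end{equation}
Iterating these $N$ and $m$ times respectively, we get
$\psi_{k+h}=(-1)^n\psi_k$. Define
$D^R_I=\det(\psi_k)_{k\in I}/\det(e_0,\dots,e_n)$. By (\ref{sym}) it has period
$2\pi i\mu$ in $\theta$, so it is a holomorphic function of
$E=e^{\theta/\mu}\in\C^*$, and the relations (\ref{basic}) hold for it.
Define $T^R_{a,\ell}(s)$ from $D^R_I$ as before. Then
{\it $T^R$ satisfies (\ref{tsys}), with the same boundary values, for every
$R\ge0$}. It is jointly continuous in $(s,R)\in\C^*\times[0,\infty)$, and
$T^0=T$.

\section{Asymptotic expansion in the spectral parameter}

In the variable $s$ we have $\Lambda=|s|^\mu+R^2|s|^{-\mu}\ge2R$.

\begin{prop}\label{propasy}
Fix $\epsilon,R_0>0$. For $\Lambda$ large,
\begin{equation}
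T^R_v(s)=\exp\bigl(M_v(s^\mu+R^2s^{-\mu})\bigr)\bigl(1+O(\Lambda^{-1})\bigr),
\label{rasy}
\end{equation}
uniformly in $|\arg s|\le\pi-\epsilon$ and $R\in\{0\}\cup[R_0,\infty)$. For
fixed $R$ and large $\Lambda$, one has $|T^R_v(s)|\le e^{C\Lambda}$ for all
$\arg s$.
\end{prop}

\pf
{\it The flat geometry.} Let $w=\int_0^zp^{1/N}dz$, with $\log p(0)=0$, in the
plane slit along $z^m\le-1$. Then $w(\nu z)=\nu w(z)$. By the
Schwarz--Christoffel formula, $w$ maps the sector $|\arg z|<\pi/m$ conformally
onto the domain bounded by the segments $[0,Le^{\pm i\pi/m}]$ and the rays
$Le^{\pm i\pi/m}+e^{\pm i\pi\mu}\R_+$ that contains $\R_+$. In this sector
$W=w-K$ with $K$ real. On the upper ray $W\in e^{i\pi\mu}\R$, whence
\begin{equation}
K\sin\pi\mu=L\sin(\pi/N).
\label{K}
\end{equation}

The flat surface thus contains a regular $m$-gon (a segment if $m=2$), whose
vertices are the zeros of $p$ and whose side $j$ has outward normal $\nu^j$.
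The complement consists of a half-strip on each side and a wedge of angle
$2\pi\mu$ at each vertex. Take the distance to the side in each half-strip,
and to the vertex in each wedge. This is a $C^1$ function, convex along
straight lines. Hence a ray which leaves an open side transversally never
returns, and moves away at a linear rate.

It follows that $z(w)$ continues through side $0$ to the half-plane
$\re w>L\cos(\pi/m)$. The identity $W=w-K$ persists by analytic continuation.
By rotation, far out on a ray leaving through side $j$,
\begin{equation}
W=\zeta^j(w-\nu^jK),
\label{Wj}
\end{equation}
and the branch of $\log p$ fixed at infinity exceeds the one continued from the
polygon by $2\pi ij$. If the ray has direction $\alpha'$ in the coordinate $w$,
with $|\alpha'-2\pi j/m|<\pi/2$, then $\arg W\to\alpha'+2\pi j/N$.

{\it The path.} Let $v=(a,\ell)$, $J=\{0,\dots,a-1\}$,
$J'=\{a+\ell,\dots,n+\ell\}$, and
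\[
\theta=\mu(\log s+i\chi_{a,\ell})
=\mu\log s+i\Bigl(\frac\pi2+\frac{\pi(a-1)}N-\frac{\pi\ell}m\Bigr).
\]
Put $\beta=-(\arg s)/m$. The point $w_*=L\cos(\pi/m)(1+i\tan\beta)$ is interior
to side $0$. Consider the whole straight line $w=w_*+te^{i\alpha}$ with
$\alpha=\beta+\pi\ell/m-\pi/2$. It enters the polygon at the point
$\nu^\ell w_*$ of side $\ell$, and leaves at $w_*$. Along it $d\ge c(1+|t|)$,
uniformly for $|\arg s|\le\pi-\epsilon$.

At the end $t\to+\infty$ we have $\arg W\to\alpha$. At the other end
$\arg W\to\alpha+\pi+2\pi\ell/N$. Substitution gives $\kappa=(\arg s)/N$, both
for $J$ at the first end and for $J'$ at the second. So $\psi_J$ and
$\psi_{J'}$ are normalized at the respective ends, and (\ref{gap}) holds for
$J$ on the whole line with $g\ge c\Lambda$.

{\it The estimate.} If $R=0$, then $|B|\le C/(1+|t|)$ and $b=0$. If
$R\ge R_0$, we use (\ref{frame}) when $|e^\theta|\ge R$, and (\ref{frame2})
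otherwise. The latter change affects neither determinants nor limits, because
$\det e^\delta=1$ and $\delta\to0$. Lemma \ref{lemtoda}(i) gives
\[
|B|\le CRe^{-cR(1+|t|)},\qquad |b|\le CR^2\Lambda^{-1}e^{-cR(1+|t|)} .
\]
In all cases $\|B\|_2\le C$ and $\|b\|_1\le C/\Lambda$. Lemma \ref{lemhw}
applies to $\psi_J$ on the whole line and gives $f=1+O(\Lambda^{-1})$, with $r$
bounded.

We evaluate the constant $\psi_J\wedge\psi_{J'}$ as $t\to-\infty$. With the
branch of $\log p$ continued from the polygon, $e^{F_{J'}}\Xi_{J'}$ tends to
$\zeta^{-\ell\rho}e_{J'}=e_a\wedge\dots\wedge e_n$, whose exterior product with
$r$ vanishes. Hence $T^R_v=e^{-F_J-F_{J'}}f(-\infty)$. Since
$\zeta^\ell\sigma_{J'}=-\sigma_J$, eq.~(\ref{Wj}) gives
\[
-F_J-F_{J'}=e^\theta K\sigma_J(1-\nu^\ell)
+R^2e^{-\theta}K\,\overline{\sigma_J(1-\nu^\ell)} .
\]
By (\ref{K}), $K\sigma_J(1-\nu^\ell)=M_ve^{-i\mu\chi_{a,\ell}}$. This proves
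(\ref{rasy}).

For the last assertion we may keep $\im\theta$ bounded. Lemma \ref{lemhw}, on
the radial half-line with $\kappa=0$, bounds each $\psi_k$ by $e^{C\Lambda}$ at
a fixed large value of $|W|$. Gronwall's inequality carries the bound to $z=0$.
\epf

Fix $R>0$. A holomorphic function on $\C^*$ is a power of $s$ times an entire
function of $s$ times an entire function of $1/s$. For $T^R_v$ both factors
have order at most $\mu<1$. Hadamard's theorem then gives an absolutely
convergent product
\begin{equation}
{\rm const}\cdot s^k\prod_j(1-s/s_j)\prod_j(1-\tilde s_j/s).
\label{had}
\end{equation}
There are infinitely many zeros, since a Laurent polynomial cannot satisfy
(\ref{rasy}). Also by (\ref{rasy}), $\arg(-s)\to0$ along any sequence of zeros
tending to $0$ or $\infty$. For $R=0$ the same holds with only the first
product and $k=0$, by (\ref{tzero}).

\section{Reality of the zeros}

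The following lemma extracts the information on zeros from the functional
relations.

\begin{lem}\label{lemmax}
Let $\{X_v\}$ be a finite family of functions of the form (\ref{had}), each
with infinitely many zeros, such that $\arg(-s)\to0$ along zeros tending to $0$
or $\infty$. Suppose that for each $v$ there are a nonempty finite list of
pairs $(v',\alpha)$ with $0<\alpha<\pi$, and a constant $|c_v|=1$, such that
\[
X_v\ \mbox{divides}\ Z_v^+-c_vZ_v^-,\qquad
Z_v^\pm(s)=\prod_{(v',\alpha)}X_{v'}(e^{\pm i\alpha}s).
\]
If all zeros of all $X_v$ lie in $\re s<0$, then they are real and simple.
\end{lem}

\pf
Write the zeros as $-te^{i\varphi}$ with $t>0$ and $|\varphi|<\pi/2$. Suppose
that some $\varphi$ is positive. Then the largest $\varphi$ in the whole family
is attained, say at a zero $s_0=-te^{i\varphi}$ of $X_v$. For any zero
$s'=-t'e^{i\varphi'}$ of any $X_{v'}$,
\[
|s'-e^{i\alpha}s_0|^2-|s'-e^{-i\alpha}s_0|^2
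=4tt'\sin\alpha\,\sin(\varphi-\varphi')\ge0 .
\]
The inequality is strict for all but finitely many $s'$. The first modulus is
never zero, since otherwise both would be. Hence
$|Z_v^+(s_0)|>|Z_v^-(s_0)|$, which contradicts divisibility. Negative
$\varphi$ are excluded in the same way.

Now let $-t_j$ be the zeros of $X_{v'}$. For $t>0$,
\[
\frac{d}{dt}\arg X_{v'}(-e^{\pm i\alpha}t)
=\mp\sum_j\frac{t_j\sin\alpha}{|t_j-e^{i\alpha}t|^2}.
\]
So $Z_v^\pm$ do not vanish on the negative axis, and their ratio has nonzero
derivative there. The negative zeros of $Z_v^+-c_vZ_v^-$ are therefore simple,
and so are those of $X_v$.
\epf

\noindent{\it Proof of Theorem \ref{main}.}
Write $v'\sim v=(a,\ell)$ if $v'$ is a node of the form $(a,\ell\pm1)$ or
$(a\pm1,\ell)$. Put $\alpha_{vv'}=\gamma$ in the first case and
$\alpha_{vv'}=\pi-\gamma$ in the second. Every node has a neighbour, as
$(N,m)\neq(2,2)$. With these lists,
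$Z_v^\pm(s)=U_v(\omega^{\pm1}s)V_v(-\omega^{\mp1}s)$. Eq.~(\ref{tsys}) at
$\omega s$ and at $\omega^{-1}s$ gives
\[
Z_v^+(s)-Z_v^-(s)=T_v(s)\bigl[T_v(\omega^2s)V_v(-\omega^{-1}s)
-T_v(\omega^{-2}s)V_v(-\omega s)\bigr].
\]
The same identity holds for $T^R$, so Lemma \ref{lemmax} applies to
$\{T^R_v\}$ for each $R\ge0$.

Let $\mathcal R$ be the set of $R>0$ for which all zeros of all $T^R_v$ are
negative. By Lemma \ref{lemmax}, $R\in\mathcal R$ as soon as there are no zeros
with $\re s\ge0$.

All large $R$ belong to $\mathcal R$. Indeed $\Lambda\ge2R$, so (\ref{rasy})
excludes zeros in the whole half-plane $\re s\ge0$.

The set $\mathcal R$ is open. For $R$ near $R_1\in\mathcal R$,
eq.~(\ref{rasy}) excludes zeros with $\re s\ge0$ outside a fixed compact
annulus. Inside the annulus they are excluded by continuity in $R$.

The set $\mathcal R$ is closed in $(0,\infty)$ by Hurwitz's theorem. Hence
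$\mathcal R=(0,\infty)$.

We now let $R\to0$. By Proposition \ref{propsol}, Hurwitz's theorem and
(\ref{tzero}), all zeros of $T_v$ are negative. They are simple by Lemma
\ref{lemmax}. Eqs.~(\ref{prod}) and (\ref{tasy}) are (\ref{had}) and
(\ref{rasy}) at $R=0$.
\epf

The argument also covers Baxter's $Q$-functions. For $P\subset\{0,\dots,n\}$
with $|P|=a$, put
\[
Q_P(s)=\det\bigl((-\partial)^jy_k(0,E)\bigr)_{j\in P,\ 0\le k<a},\qquad
E=e^{i(\pi-\gamma)(a-1)}s .
\]

\begin{thm}\label{bethe}
If $m>N$ and $0<|P|<N$, all zeros of $Q_P$ are simple, real and negative.
\end{thm}

This proves the first of the two assumptions in section 6 of \cite{DDT1}, in
the case of eq.~(\ref{ode}) with $m>N$.

\medskip
\pf
By (\ref{sym}), the vectors
${\bf y}_k=N^{1/2}e^{-m\theta\rho/h}\psi_k(0;\theta)$ are single-valued in $E$,
and ${\bf y}_{k+1}(E)=q^\rho{\bf y}_k(\omega^2E)$. Let $\Delta_P^k(E)$ be the
minor of $({\bf y}_k,\dots,{\bf y}_{k+a-1})$ with rows $P$. Then $\Delta^0_P$,
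written in the variable $s$, is a deformation $Q^R_P$ of $Q_P$.

Choose $j\in P$ and $j'\notin P$. Put $P_-=P\setminus\{j\}$,
$P_+=P\cup\{j'\}$ and $P'=P_-\cup\{j'\}$. The Desnanot--Jacobi identity reads
\[
\Delta^k_{P_+}\Delta^{k+1}_{P_-}
=\pm\bigl(\Delta^k_P\Delta^{k+1}_{P'}-\Delta^{k+1}_P\Delta^k_{P'}\bigr),
\]
with a sign independent of $k$. Taking $k=-1$ and $k=0$, we see that
$\Delta_P^0$ divides
$\Delta^1_P\Delta^{-1}_{P_+}\Delta^0_{P_-}+\Delta^{-1}_P\Delta^0_{P_+}\Delta^1_{P_-}$.
This is the hypothesis of Lemma \ref{lemmax} with the list $(P,2\gamma)$,
$(P_\pm,\pi-\gamma)$, where the constant minors of sizes $0$ and $N$ are
omitted. The condition $m>N$ ensures $2\gamma<\pi$.

Next take $\theta=\mu\log s+i\pi(a-1)/N$ and $J=\{0,\dots,a-1\}$. Repeat the
estimate of Proposition \ref{propasy} on the ray $w=te^{i\beta}$, $t\ge0$, where
again $\kappa=(\arg s)/N$. With the same uniformity,
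\[
\psi_J(0)=\exp\bigl(K|\sigma_J|(s^\mu+R^2s^{-\mu})\bigr)
\bigl(e_J+O(\Lambda^{-1/2})\bigr),
\]
up to the diagonal factor $e^{-\delta(0)}$ when (\ref{frame2}) is used. Every
component of $e_J$ is a nonzero multiple of a Vandermonde determinant in
distinct numbers. So $Q^R_P\ne0$ for $\Lambda$ large and
$|\arg s|\le\pi-\epsilon$. The growth bound is obtained as before, and gives
the form (\ref{had}) with infinitely many zeros.

Finally $Q_P(0)$ is a nonzero multiple of $\prod_{j\in P}\partial^jy(0,0)$.
None of these factors vanishes, because the full Wronskian does not. The
continuity argument in $R$ now applies unchanged.
\epf

\section{Exact quantization and Thermodynamic Bethe Ansatz}

For $0<\alpha<\pi$ and $x>0$, let
$\vartheta_\alpha(x)=\arg(1-e^{-i\alpha}x)\in(0,\pi-\alpha)$. It is strictly
increasing in $x$.

\begin{thm}\label{quant}
For every node $v=(a,\ell)$ and every $j\ge1$,
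\begin{equation}
\sum_{v'\sim v}\ \sum_{k\ge1}
\vartheta_{\alpha_{vv'}}\Bigl(\frac{E_{v,j}}{E_{v',k}}\Bigr)=(2j-1)\pi .
\label{eqc}
\end{equation}
As $j\to\infty$,
\begin{equation}
4L\sin\frac{\pi a}N\sin\frac{\pi\ell}m\;E_{v,j}^{\,\mu}=(2j-1)\pi+O(1/j).
\label{bs}
\end{equation}
The system (\ref{eqc}) has no other positive solution with the same leading
asymptotics.
\end{thm}

Together with (\ref{tzero}) and (\ref{prod}), this determines the multipliers
with no free parameter. Conditions of this kind were introduced by Voros
\cite{Voros} for the self-adjoint second order problem, and their monotonicity
was exploited by Avila \cite{Avila}.

\medskip
\pf
Let $\Theta_v(t)$ be the left side of (\ref{eqc}) with $t$ in place of
$E_{v,j}$. It increases strictly from $0$. By (\ref{prod}),
$U_v(-\omega t)/V_v(\omega t)$ has argument $-\Theta_v(t)$. By (\ref{tsys}) this
ratio equals $-1$ at $t=E_{v,j}$. Hence $\Theta_v(E_{v,j})=(2k_j-1)\pi$ with
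integers $1\le k_1<k_2<\cdots$.

Each inner sum in $\Theta_v(t)$ equals
$\im\log T_{v'}(e^{i(\pi-\alpha_{vv'})}t)$, the logarithm being real on the
positive axis. So (\ref{tasy}) gives
\begin{align}
\Theta_v(t)&=2M_v\Bigl(\cos\frac\pi m\sin\frac\pi N
+\cos\frac\pi N\sin\frac\pi m\Bigr)t^\mu+O(t^{-\mu})\nonumber\\
&=2\pi c_0t^\mu+O(t^{-\mu}),\qquad c_0=\pi^{-1}M_v\sin\pi\mu .
\label{count}
\end{align}

Suppose that $k_j>j$ for some $j$, and hence for all later $j$. Let
$\mathcal N(t)$ be the number of $j$ with $E_{v,j}\le t$. For large $t$,
\[
\mathcal N(t)\le\lfloor c_0t^\mu+\tfrac34\rfloor-1
=c_0t^\mu-\tfrac34+S(c_0t^\mu),
\]
where $S$ is periodic with mean zero. We insert this into
\[
\log\frac{T_v(s)}{T_v(0)}=\int_0^\infty\frac{s\,\mathcal N(t)}{t(t+s)}\,dt,
\qquad s>0 .
\]
The term $c_0t^\mu$ contributes $M_vs^\mu$. The contribution of $S$ from
$t\ge1$ is bounded, by the second mean value theorem. So
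$\log T_v(s)\le M_vs^\mu-\frac34\log s+O(1)$, contrary to (\ref{tasy}).
Therefore $k_j=j$, which is (\ref{eqc}). Now (\ref{count}) gives (\ref{bs}).

Let $E'_{v,j}$ be another solution, with $E_{v,j}/E'_{v,j}\to1$. After
exchanging the two solutions if necessary, the ratio exceeds $1$ somewhere. It
then attains its maximum at some $(v,j)$. This gives
$E_{v,j}/E_{v',k}\ge E'_{v,j}/E'_{v',k}$ for all $(v',k)$, strictly for large
$k$. So (\ref{eqc}) cannot hold at $(v,j)$ for both solutions.
\epf

We turn to the conjecture of \cite{S1}. As there, let $\lambda=e^{\pi u/h}$, so
that $\lambda^N=e^{\gamma u}$. The normalization of $\lambda$ is left free in
\cite{S1}, so we allow any real $\phi$ in (\ref{dict}). Put
\[
Y^{(a)}_\ell(u)=\frac{T^{(a)}_{\ell+1}T^{(a)}_{\ell-1}}{T^{(a+1)}_\ell T^{(a-1)}_\ell},
\qquad \mathcal L^{(a)}_\ell=\log\bigl(1+1/Y^{(a)}_\ell\bigr).
\]
With $\widehat f(k)=\int f(u)e^{iku}du$, and $I_{ab}$ the incidence matrix of
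$A_n$, define
\begin{align*}
\widehat{\mathcal A}^{\ell\ell'}&=
\frac{\sinh(\min(\ell,\ell')k)\,\sinh((m-\max(\ell,\ell'))k)}{\sinh k\,\sinh mk},\\
\widehat{\mathcal K}^{\ell\ell'}_{ab}&=
\widehat{\mathcal A}^{\ell\ell'}\,(2\delta_{ab}\cosh k-I_{ab})
-\delta_{ab}\delta_{\ell\ell'} .
\end{align*}
The latter is the kernel of \cite{S1} with its delta-function part removed.

\begin{thm}\label{tba}
(i) Let $n\ge2$. The strip $|\im u|\le1$ is free of zeros of all
$T^{(a)}_\ell$ if and only if ${\rm dist}(\phi,\pi\Z)>\gamma$. In particular it
contains zeros whenever the $T^{(a)}_\ell$ are real for real $u$, and it
contains zeros for every $\phi$ if $m\le N$.

(ii) Let $n\ge1$, $m>N$ and $\phi=\pi/2$. Put $\varsigma_a=(-1)^{a-1}$. Then,
for real $u$,
\begin{align}
\log Y^{(a)}_\ell&=\mathcal M^{(a)}_\ell e^{\pi u/m}
+\sum_{b=1}^n\sum_{\ell'=1}^{m-1}\mathcal K^{\ell\ell'}_{ab}*\mathcal L^{(b)}_{\ell'},
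\label{tbaY}\\
\log T^{(a)}_\ell&=M_{a,\ell}\,e^{i\varsigma_a\pi\mu/2}e^{\pi u/m}
+\sum_{\ell'=1}^{m-1}\mathcal A^{\ell\ell'}*\mathcal L^{(a)}_{\ell'},
\label{tbaT}
\end{align}
where all logarithms are continued from their real limits at $u=-\infty$, and
\[
\mathcal M^{(a)}_\ell=4L\sin\frac{\pi a}N\sin\frac{\pi\ell}m\,
\exp\Bigl[\frac{i\pi\varsigma_a}2\Bigl(1-\frac1N+\frac1m\Bigr)\Bigr],
\qquad \re\mathcal M^{(a)}_\ell>0 .
\]
\end{thm}

\pf
(i) On the strip, $e^{i\phi}\lambda^N$ fills the sector of half-angle $\gamma$
around the direction $\phi$. By Theorem \ref{main} and (\ref{dict}), the zeros
in this variable are negative for odd $a$ and positive for even $a$. Both
parities occur when $n\ge2$, which gives the criterion. Since $T_v'(0)>0$,
reality for real $u$ requires $\phi\in\pi\Z$. Finally $m\le N$ means
$\gamma\ge\pi/2$.

(ii) Now $\gamma<\pi/2$. By Theorem \ref{main}, the function
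\[
H^{(a)}_\ell(u)=\log T^{(a)}_\ell-M_{a,\ell}\,e^{i\varsigma_a\pi\mu/2}e^{\pi u/m}
\]
is holomorphic in a strip $|\im u|<1+\epsilon$. It tends exponentially fast to
$0$ as $\re u\to+\infty$, and to $\log T_{a,\ell}(0)$ as $\re u\to-\infty$.
Since $M_{a,\ell+1}+M_{a,\ell-1}=2M_{a,\ell}\cos(\pi/m)$, eq.~(\ref{tsys}) reads
\[
\mathcal L^{(a)}_\ell(u)=H^{(a)}_\ell(u+i)+H^{(a)}_\ell(u-i)
-H^{(a)}_{\ell+1}(u)-H^{(a)}_{\ell-1}(u),
\]
with $H^{(a)}_0=H^{(a)}_m=0$. The derivatives decay exponentially at both ends,
so we may differentiate and take Fourier transforms. The matrix
$\widehat{\mathcal A}$ is the inverse of the tridiagonal matrix with $2\cosh k$
on the diagonal and $-1$ next to it. Inverting, and integrating back from
$u=+\infty$, we obtain (\ref{tbaT}).

Substituting (\ref{tbaT}) into the definition of $Y^{(a)}_\ell$ gives
(\ref{tbaY}). The coefficient of $e^{\pi u/m}$ is
\[
2M_{a,\ell}\Bigl(e^{i\varsigma_a\pi\mu/2}\cos\frac\pi m
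-e^{-i\varsigma_a\pi\mu/2}\cos\frac\pi N\Bigr)=\mathcal M^{(a)}_\ell .
\]
Its real part is a positive multiple of $\sin\frac\pi2(\frac1N-\frac1m)>0$.
\epf

The data (\ref{tsys}) and (\ref{tasy}) are symmetric under
$(N,a)\leftrightarrow(m,\ell)$, as one sees by replacing $s$ with $-s$ in
(\ref{tsys}). Hence for $m<N$ the analogue of part (ii) holds with the roles of
these pairs exchanged. For $m=N$ neither form applies, but Theorem \ref{quant}
still does.

\section{Discussion}

We have shown that the fused Stokes multipliers of (\ref{ode}) have simple
zeros on a single ray, and that these zeros are fixed by (\ref{eqc}). The
feature which is invisible for $n=1$ is that the ray alternates with the parity
of $a$. For this reason the TBA equations proposed in \cite{S1} must be written
on a line midway between the two rays, and their masses are complex. The
integration constants allowed there vanish.

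The proof of Theorem \ref{quant} used only the $T$-system, the product form and
the asymptotics. Thus any solution of (\ref{tsys}) by entire functions of order
less than one, with negative zeros and asymptotics (\ref{tasy}), coincides with
the Stokes multipliers. To identify these with vacuum eigenvalues of transfer
matrices, as also proposed in \cite{S1}, it suffices to check those properties
on the operator side. We have not done this here.

Angular momentum terms and non-integer $m$ spoil the truncation $T_{a,m}=1$,
and our proof does not cover them. Toda deformations exist for other affine
algebras as well, and it would be interesting to apply the method to the
equations of \cite{DDMST}.

\section*{Appendix}

\noindent{\it Proof of Lemma \ref{lemtoda}.}
Existence and uniqueness are known in much greater generality \cite{LM}. We
give a direct argument, which also supplies the uniform bounds. Passing to
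$\hat z,\hat\eta$ replaces $R$ by $1$ and $p$ by $\hat z^m+R^{1/\mu}$. It leaves
$\delta$ unchanged and multiplies flat distances by $R$. We drop the hats and
consider $p=z^m+\tau$ with $\tau\ge0$. With indices mod $N$, the equation is
\[
\partial_z\partial_{\bar z}\eta_j=G_j-G_{j-1},\qquad
G_j=e^{\eta_j-\eta_{j+1}}\ \ (0<j<N),\qquad G_N=|p|^2e^{\eta_N-\eta_1}.
\]

In a flat coordinate it becomes
$\partial_w\partial_{\bar w}\delta_j=e^{x_j}-e^{x_{j-1}}$, where
$x_j=\delta_j-\delta_{j+1}$. Since $\sum x_j=\sum\delta_j=0$, we have
$\max x_j\ge c|\delta|$. Hence
\[
\partial_w\partial_{\bar w}|\delta|^2\ge2\sum_jx_j(e^{x_j}-1)
\ge c\,(|\delta|^2+|\delta|^3).
\]
A point at distance $d$ from the zeros is the centre of an immersed flat disc
of radius $d$. On a disc of radius $d_0/2$, comparison with the supersolution
$C(d_0^2/4-|w|^2)^{-4}$ bounds $|\delta|^2$ at the centre. So $|\delta|\le C$
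wherever $d\ge d_0/2$. On the disc of radius $d-d_0/2$, comparison with a
multiple of the Bessel function $I_0(c|w|)$ then gives $|\delta|\le Ce^{-cd}$ at
the centre. Interior gradient estimates complete (i).

Next,
\[
\partial_z\partial_{\bar z}|\eta|^2\ge2\sum_j(\eta_j-\eta_{j+1})G_j\ge-(N+|p|^2).
\]
For bounded $\tau$, take a fixed large disc containing the zeros. By (i),
$\eta$ is bounded on its boundary, and the maximum principle bounds it inside.
Elliptic regularity bounds the derivatives. This proves (ii).

For existence, minimize the convex functional
$\int(\frac18|\nabla\eta|^2+\sum_jG_j)$ over traceless $\eta\in H^1_0$ of a
disc. The minimizer is a smooth solution, by the Moser--Trudinger inequality
and elliptic regularity. The estimates above are local, so a subsequence
converges as the discs exhaust $\C$.

If $\eta,\eta'$ are two solutions, then $|\eta-\eta'|^2$ is subharmonic, by
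convexity of $\sum_jG_j$. It tends to $0$ at infinity by (i), so it vanishes.
Uniqueness gives the rotational symmetry and, with the local bounds, the
continuity in $R$.
\epf

\noindent{\it Proof of Lemma \ref{lemhw}.}
Write $e=e_J$. Near $t=+\infty$ we have $\xi=f(e+r)$ with $f\to1$ and $r\to0$.
The equation becomes
\[
f'/f=b+\langle Br,e\rangle,\qquad
r'=Ar+\bigl(B(e+r)\bigr)^\perp-\langle B(e+r),e\rangle\,r .
\]
As long as $|r|\le1$ we get $|r|'\ge g|r|-3|B|$, and hence
\[
|r(t)|\le3\int_t^\infty e^{-g(t'-t)}|B(t')|\,dt'\le3\|B\|_2/\sqrt{2g}<1 .
\]
Young's inequality gives $\|r\|_2\le3\|B\|_2/g$, and the bound on $\log f$
follows. These bounds show that the representation extends to all $t>t_0$.

If $\xi_1$ and $\xi_2$ both tend to $e$, so does $\xi_1+k(\xi_1-\xi_2)$ for
every $k\in\C$. The bounds do not depend on $k$, so $\xi_1=\xi_2$.
\epf

\end{document}
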